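\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{coro}{Corollary}
\newtheorem{asmp}{Assumption}

\newcommand{\CC}{\textnormal{\textsc{CC}}}
\newcommand{\Par}{\textnormal{\textsc{Par}}}
\newcommand{\HM}{\textnormal{\textsc{HM}}}
\newcommand{\MM}{\textnormal{\textsc{MM}}}
\newcommand{\SP}{\textnormal{\textsc{SP}}}
\newcommand{\CnP}{\textnormal{\textsc{C\&P}}}
\newcommand{\CnH}{\textnormal{\textsc{C\&H}}}
\newcommand{\CnM}{\textnormal{\textsc{C\&M}}}
\newcommand{\CnS}{\textnormal{\textsc{C\&S}}}
\newcommand{\satmin}[1]{\widetilde{#1}_{\Pi}^{\min}}
\newcommand{\piuni}{\pi_{\mathrm{uni}}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calV}{\mathcal V}
\newcommand{\myparagraph}[1]{\vspace{2mm}\noindent{\bf\boldmath #1}}

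\title{Semi-Random Impossibilities of the Condorcet Criterion\\ by Planting Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xia (AAAI 2023) proved that, in a broad class of semi-random models, every
voting rule violates the \emph{Condorcet criterion} or \emph{participation}
with probability $\Omega(B/\sqrt n)$, where $n$ is the number of voters and
groups of up to $B\le\sqrt n$ voters may abstain. Xia obtained the same bound
for \emph{half-way monotonicity}, \emph{Maskin monotonicity}, and
\emph{strategy-proofness}.

We give a short and elementary proof of all four theorems. We plant a constant
number of blocs, each of $\Theta(\sqrt n)$ voters, at random positions of a
random profile. The blocs are large enough to decide the majority contests, so
a worst-case impossibility applies to them as a black box. They are also small
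enough that planting multiplies the probability of a typical profile by at most
a constant. The proof uses no limit theorem, and it removes two of the three
assumptions on the model.
\end{abstract}

\section{Introduction}

A voting rule satisfies the \emph{Condorcet criterion} ($\CC$) if it elects the
alternative that wins all of its pairwise majority contests whenever there is
one. With $m$ alternatives and enough voters, such a rule must give up each of
the following axioms:
\begin{itemize}
\item \emph{participation} ($\Par$), if $m\ge4$~\cite{Moulin88};
\item \emph{half-way monotonicity} ($\HM$), if $m\ge4$~\cite{SZ09,Peters17};
\item \emph{Maskin monotonicity} ($\MM$), if $m\ge3$~\cite{MS77};
\item \emph{strategy-proofness} ($\SP$), if $m\ge3$~\cite{Gibbard73,Satt75}.
\end{itemize}
Write $\CnP$, $\CnH$, $\CnM$, and $\CnS$ for the conjunctions of $\CC$ with
these axioms.

Each of these theorems supplies one bad profile. Xia~\cite{Xia23} showed that
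bad profiles are in fact frequent. For a conjunction $X$, let $X(r,P,B)=1$ if
the rule $r$ satisfies $X$ at the profile $P$ against groups of at most $B$
voters, and let $X(r,P,B)=0$ otherwise. An adversary assigns to each of the $n$
voters a distribution from a set $\Pi$, and the votes are then drawn
independently. The \emph{semi-random satisfaction} of $X$ is
\begin{equation}\label{eq:def}
\satmin{X}(r,n,B)=\inf_{\vec\pi\in\Pi^n}\ \Pr_{P\sim\vec\pi}\bigl(X(r,P,B)=1\bigr).
\end{equation}
Xia's theorems say that this quantity is $1-\Omega(B/\sqrt n)$ for every rule.
Their proof enlarges a diagram from a worst-case proof, counts its copies among
the $n$-voter profiles, and applies a pointwise estimate for the distribution
of the histogram. This suggests a question.
\begin{center}
{\bf Do the semi-random impossibilities follow directly from the worst-case ones?}
\end{center}

\subsection{Our Contributions}

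We show that they do. Let $X$ be $\CnP$ (Theorem~\ref{thm:par}), $\CnH$
(Theorem~\ref{thm:hm}), $\CnM$ (Theorem~\ref{thm:mm}), or $\CnS$
(Theorem~\ref{thm:sp}). Let $m\ge4$ in the first two cases and $m\ge3$ in the
last two. We prove that
\[
\satmin{X}(r,n,B)\le 1-c\cdot\frac{B}{\sqrt n}
\]
for every rule $r$, every $n\ge24$, and every $1\le B\le\sqrt n$, where $c>0$
depends only on $m$. This implies the four main theorems of~\cite{Xia23}. The
argument is self-contained: we also include short proofs of the two worst-case
statements that it uses.

\myparagraph{Generality and limitations.}
Of $\Pi$ we require only that its convex hull contain the uniform distribution.
The other two assumptions of~\cite{Xia23}, strict positivity and closedness,
are not needed, and $c$ does not depend on $\Pi$. As in~\cite{Xia23}, the rule
need not be anonymous or neutral, and $m$ is fixed. Our constant decays very
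quickly with $m$. Small values of $n$ are discussed at the end of
Section~\ref{sec:other}.

\myparagraph{Proof overview.}
Take a worst-case impossibility for $N$ voters. Choose $N$ blocs of
$t=\Theta(\sqrt n)$ voters and freeze all other votes. If each bloc votes as a
unit, then $r$ becomes a rule for $N$ voters, and the impossibility applies to
it. Moving a bloc $B$ voters at a time turns the resulting violation into a
violation for $r$. Hence one of $O(\sqrt n/B)$ fixed ways to fill in the blocs
gives a bad profile. If the positions of the blocs and the frozen votes are
random, each way of filling in the blocs yields a profile that is, on a typical
event, at most a constant times as likely as under the uniform distribution. A
union bound finishes the uniform case. The case of general $\Pi$ follows
because the adversary can simulate uniform votes by choosing $\vec\pi$ at
random.

Compared with~\cite{Xia23}, this removes the violation templates and rotated
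templates, the two counts of trees, the count of root profiles, the average
over $n!$ permutations, and the pointwise concentration lemma
of~\cite{Xia21ties}. The reduction never looks inside the worst-case proof, and
it needs no separate treatment of larger $m$ or of divisibility.

\subsection{Related Work and Discussions}

\noindent{\bf Semi-random impossibilities.}
The model comes from~\cite{Xia20}. The closest work is~\cite{Xia23}, to which
the theorems are due, and we know of no other proof of them. We keep three of
its ideas: working at scale $\sqrt n$, changing $B$ votes at a time, and
turning a profitable reversal by a group into a profitable abstention. For a
single voter, the last implication is due to Sanver and Zwicker~\cite{SZ09}.
Many common rules attain the bound for $\CnP$ with $B=1$~\cite{Xia21sat} and
for $\CnS$~\cite{Xia22}.

\myparagraph{Worst-case impossibilities.}
Brandt, Geist, and Peters~\cite{BGP17} reduced Moulin's
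theorem~\cite{Moulin88} to 12 voters. Peters~\cite{Peters17} doubled their
profiles to obtain a 24-voter proof for $\HM$. Lemma~\ref{lem:24} below is that
proof, shortened by a symmetry observed in~\cite{BGP17}. Peters also passes
from a larger electorate to a smaller one by freezing pairs of opposite votes.
Our Step~1 does the same with votes that cancel only approximately.

\myparagraph{Quantitative impossibilities.}
Quantitative Gibbard--Satterthwaite theorems~\cite{FKKN11,IKM10,MR15} cover all
rules that are far from the non-manipulable ones, with a weaker polynomial
bound. Finding a violation along a path, and then limiting how often any one
profile is used, is the canonical path method, applied to voting
in~\cite{IKM10}. Planting and averaging over a mixture are likewise standard
probabilistic devices. Our contribution is to combine them into a black-box
reduction.

\section{Preliminaries}

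The alternatives are $1,\dots,m$. A \emph{vote} is a linear order $R$ on them,
and $\bar R$ is its reverse. There are $q=m!$ possible votes. An
\emph{$n$-profile} is a vector of $n$ votes, and a \emph{voting rule} assigns
one winner to each profile. We write $h_P(R)$ for the number of copies of $R$
in $P$. A string such as $231$ denotes the vote that starts with
$2\succ3\succ1$ and lists the remaining alternatives below them in increasing
order.

\myparagraph{Margins and the Condorcet winner.}
The \emph{margin} $w_P(a,b)$ is the number of votes in $P$ that rank $a$ above
$b$, minus the number that rank $b$ above $a$. We call $a$ the \emph{Condorcet
winner} of $P$ if $w_P(a,b)>0$ for all $b\ne a$.

\myparagraph{Axioms.}
A rule $r$ violates $\CC$ at $P$ if $P$ has a Condorcet winner other than
$r(P)$. For an integer $B\ge1$, it violates one of the following axioms at $P$
if some nonempty group of at most $B$ voters can do what is described.
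\begin{itemize}
\item $\Par_B$: abstain, and obtain a winner that they all strictly prefer to
$r(P)$.
\item $\HM_B$: reverse their votes, and obtain a winner that they all strictly
prefer to $r(P)$.
\item $\SP_B$: change their votes, and obtain a winner that they all strictly
prefer to $r(P)$.
\item $\MM_B$: change the winner by changing their votes, while each of them
keeps below $r(P)$ every alternative that was below it.
\end{itemize}
Thus $\CnP(r,P,B)=0$ means that $r$ violates $\CC$ or $\Par_B$ at $P$, and
similarly for the other conjunctions.

\myparagraph{The worst-case impossibility.}
We will use only the statement of the next lemma. Its proof is included for
completeness.

\begin{lem}[Peters~\cite{Peters17}]\label{lem:24}
If $m\ge4$, every rule $f$ on $24$-profiles violates $\CC$ or $\HM_1$ at some
profile.
\end{lem}

\begin{proof}
Suppose not. Then reversing a vote $R$ never moves the winner up in $R$. Let
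$Z=\{5,\dots,m\}$, and let $S_0$ consist of
\[
2\times1234,\quad 4\times1243,\quad 6\times2431,\quad
6\times3124,\quad 4\times4312,\quad 2\times4321 .
\]
The renaming $1\leftrightarrow4$, $2\leftrightarrow3$ preserves this multiset,
and it will not matter who casts which vote. So we may assume
$f(S_0)\notin\{3,4\}$. Reverse both $4321$ votes to get $S_1$. Then
$f(S_1)\notin\{3,4\}$.
\begin{itemize}
\item If $f(S_1)\ne2$, reverse three $2431$ votes to get $S_2$. Then
$f(S_2)\in\{1\}\cup Z$.
\item If $f(S_1)=2$, reverse two $4312$ votes and then three $3124$ votes to
get $S_3$. Then $f(S_3)\in\{2,4\}\cup Z$.
\end{itemize}
At most seven votes are reversed, so each of $1,2,3,4$ beats all of $Z$. The
margins among $1,2,3,4$ are:
\begin{center}
\begin{tabular}{crrrrrr}
\toprule
 & $w(1,2)$ & $w(1,3)$ & $w(1,4)$ & $w(2,3)$ & $w(2,4)$ & $w(3,4)$\\
\midrule
$S_0$ & $8$  & $-12$ & $0$  & $0$  & $12$ & $-8$\\
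$S_1$ & $12$ & $-8$  & $4$  & $4$  & $16$ & $-4$\\
$S_2$ & $18$ & $-2$  & $10$ & $-2$ & $10$ & $2$\\
$S_3$ & $2$  & $2$   & $2$  & $14$ & $14$ & $-6$\\
\bottomrule
\end{tabular}
\end{center}
The Condorcet winner of $S_2$ is $3$ and that of $S_3$ is $1$, so both cases
contradict $\CC$.
\end{proof}

\myparagraph{Semi-random models.}
Let $\piuni$ be the uniform distribution on votes. Under \emph{Impartial
Culture} (IC) the votes are drawn independently from $\piuni$, so each
$n$-profile has probability $q^{-n}$. Our only condition on the set $\Pi$
in~\eqref{eq:def} is the following.

\begin{asmp}\label{asmp}
$\piuni$ is a convex combination of members of $\Pi$.
\end{asmp}

\section{Semi-Random Impossibility of $\CC$ and $\Par$}\label{sec:par}

\begin{thm}[\bf $\CC$ and participation]\label{thm:par}
For each $m\ge4$ there is $c>0$ such that, for every $\Pi$ satisfying
Assumption~\ref{asmp}, every rule $r$, every $n\ge24$, and every
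$1\le B\le\sqrt n$,
\[
\satmin{\CnP}(r,n,B)\le1-c\cdot\frac{B}{\sqrt n}.
\]
\end{thm}

\begin{proof}
Let $\calV$ be the set of $n$-profiles at which $r$ violates $\CC$ or
$\Par_B$. Put
\[
N=24,\qquad \ell=\bigl\lceil 2\sqrt{qn}/B\bigr\rceil,\qquad t=\ell B,\qquad k=Nt .
\]
Since $B\le\sqrt n$, we have $2\sqrt{qn}\le t\le3\sqrt{qn}$. Until the last
paragraph we assume $n\ge36N^2q$, which gives $k\le n/2$.

\myparagraph{Step 1: a short list that contains a violation.}
Divide the coordinates of a $k$-profile into $N$ \emph{blocs} of size $t$. For
an $N$-profile $S$, let $tS$ be the $k$-profile in which all of bloc $i$ votes
$S_i$. Let $\calF$ consist of all $k$-profiles obtained from some $tS$ by
giving the first $jB$ members of one bloc a common new vote, where
$0\le j\le\ell$. Counting the choices of $S$, the bloc, the vote, and $j$ gives
\begin{equation}\label{eq:F}
|\calF|\le q^N\cdot N\cdot q\cdot(\ell+1)\le 6Nq^{N+3/2}\cdot\frac{\sqrt n}{B}.
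\end{equation}

Take distinct positions $i_1,\dots,i_k\in\{1,\dots,n\}$ and an
$(n-k)$-profile $Q$. For a $k$-profile $T$, let $Q\oplus T$ be the $n$-profile
that has $T_s$ at position $i_s$ for each $s$, and has the votes of $Q$, in
order, at the other positions.

\begin{claim}\label{claim:list}
If all margins of $Q$ are less than $t$ in absolute value, then
$Q\oplus T\in\calV$ for some $T\in\calF$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:24} to the rule $f(S)=r(Q\oplus tS)$.

Suppose that $f$ violates $\CC$ at $S$. The Condorcet winner of $S$ has margins
at least $t$ in $tS$, so it is also the Condorcet winner of $Q\oplus tS$. Hence
$Q\oplus tS\in\calV$.

Otherwise, reversing one vote $R$ of some $S$ gives a profile $S'$ with
$f(S')\succ_R f(S)$. Go from $Q\oplus tS$ to $Q\oplus tS'$ by reversing the
votes of the corresponding bloc, $B$ at a time. Every profile on the way has
the form $Q\oplus T$ with $T\in\calF$. The winner ends higher in $R$ than it
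started, so some step, say from $P$ to $P'$, satisfies
\begin{equation}\label{eq:step}
r(P')\succ_R r(P).
\end{equation}
The $B$ voters who move in this step vote $R$ in $P$ and $\bar R$ in $P'$.
Deleting them from $P$ or from $P'$ leaves the same profile; let $x$ be its
winner. By~\eqref{eq:step}, $x\succ_R r(P)$ or $r(P')\succ_R x$. In the first
case these voters gain by abstaining from $P$, and in the second they gain by
abstaining from $P'$. So $P$ or $P'$ lies in $\calV$.
\end{proof}

\myparagraph{Step 2: planting the list at random.}
Now draw $i_1,\dots,i_k$ uniformly without replacement, and independently draw
$Q$ from IC. Let $\mu=(n-k)/q$, and call $Q$ \emph{balanced} if
\[
D:=\sum\nolimits_R|h_Q(R)-\mu|<t .
\]
Each $h_Q(R)$ has mean $\mu$ and variance at most $n/q$, so
$\mathbb E[D]\le q\sqrt{n/q}\le t/2$. By Markov's inequality, $Q$ is balanced
with probability at least $1/2$. Exactly half of all linear orders rank $a$
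above $b$, so $|w_Q(a,b)|\le D$. Thus Claim~\ref{claim:list} applies to every
balanced $Q$.

\begin{claim}\label{claim:plant}
Let $K=\exp(36N^2q^2)$. For every $k$-profile $T$ and every $n$-profile $P$,
\[
\Pr\bigl(Q\text{ is balanced and }Q\oplus T=P\bigr)\le Kq^{-n}.
\]
\end{claim}

\begin{proof}
We may assume $h_P(R)\le\mu+t+k\le\mu+2k$ for all $R$, since otherwise the
event is impossible. For $Q\oplus T=P$ to hold, each $i_s$ must be a position
at which $P$ has the vote $T_s$. Whatever the earlier draws, at least $n-k$
positions are available to $i_s$, and at most $\mu+2k$ of them qualify. Given
all the positions, $Q$ must equal the rest of $P$, which has probability
$q^{-(n-k)}$. So the probability in the claim is at most
\[
\Bigl(\frac{\mu+2k}{n-k}\Bigr)^{k}q^{-(n-k)}
=\Bigl(1+\frac{2qk}{n-k}\Bigr)^{k}q^{-n}
\le e^{4qk^2/n}\,q^{-n}\le Kq^{-n},
\]
where we used $k\le n/2$ and $k^2\le9N^2qn$.
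\end{proof}

The two claims and a union bound give
\[
\frac12\le\sum_{T\in\calF}\sum_{P\in\calV}
\Pr\bigl(Q\text{ is balanced and }Q\oplus T=P\bigr)
\le|\calF|\cdot K\cdot|\calV|\,q^{-n}.
\]
By~\eqref{eq:F}, the probability of $\calV$ under IC is therefore
\begin{equation}\label{eq:IC}
|\calV|\,q^{-n}\ge\frac{1}{12Nq^{N+3/2}K}\cdot\frac{B}{\sqrt n}.
\end{equation}

\myparagraph{Step 3: from IC to $\Pi$.}
Write $\piuni=\sum_j\lambda_j\pi^j$ as a convex combination with
$\pi^j\in\Pi$. Independently for each voter, choose the distribution $\pi^j$
with probability $\lambda_j$. The resulting votes are independent and uniform,
so
\[
\mathbb E_{\vec\pi}\Bigl[\Pr_{P\sim\vec\pi}(P\in\calV)\Bigr]=|\calV|\,q^{-n}.
\]
Some $\vec\pi\in\Pi^n$ attains at least this average. Hence
$\satmin{\CnP}(r,n,B)\le1-|\calV|q^{-n}$, and~\eqref{eq:IC} gives the theorem.

\myparagraph{The remaining values of $n$.}
For the finitely many $n$ with $24\le n<36N^2q$, it suffices by Step~3 to show
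$\calV\ne\emptyset$ for $B=1$ and then decrease $c$. Take $\ell=t=1$, and let
$Q$ consist of pairs of opposite votes and at most one further vote. Its
margins are at most $1$ in absolute value. The margins of a $24$-profile are
even, so adding $Q$ preserves Condorcet winners, and the proof of
Claim~\ref{claim:list} applies.
\end{proof}

\section{Other Semi-Random Impossibilities}\label{sec:other}

The axioms and the value $N=24$ entered the proof above only through
Claim~\ref{claim:list} and the last paragraph. For the other conjunctions we
redefine $\calV$ accordingly and check these two points. In the following
theorems, $c>0$ depends only on $m$, the set $\Pi$ satisfies
Assumption~\ref{asmp}, the rule $r$ is arbitrary, and $1\le B\le\sqrt n$.

\begin{thm}[\bf $\CC$ and half-way monotonicity]\label{thm:hm}
If $m\ge4$ and $n\ge24$, then $\satmin{\CnH}(r,n,B)\le1-cB/\sqrt n$.
\end{thm}

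\begin{proof}
The step in~\eqref{eq:step} is a violation of $\HM_B$ at $P$. Nothing else
changes.
\end{proof}

\begin{thm}[\bf $\CC$ and Maskin monotonicity]\label{thm:mm}
If $m\ge3$ and $n\ge6$, then $\satmin{\CnM}(r,n,B)\le1-cB/\sqrt n$.
\end{thm}

\begin{proof}
Take $N=3$, and again let $f(S)=r(Q\oplus tS)$. If $f$ violates $\CC$,
Claim~\ref{claim:list} follows as before. Otherwise consider the Condorcet
cycle $S=(123,231,312)$ and let $x=f(S)$. By cyclic symmetry we may assume
$x\notin\{2,3\}$. Replace the vote $R=231$ by $321$ to get $S'$. Its Condorcet
winner is $3$, so $f(S')=3\ne x$.

Go from $Q\oplus tS$ to $Q\oplus tS'$ by changing $B$ votes at a time. The
votes $231$ and $321$ have the same alternatives below $x$. So the first step
that changes the winner violates $\MM_B$, at a profile $Q\oplus T$ with
$T\in\calF$. This proves Claim~\ref{claim:list}. For $6\le n<36N^2q$, apply the
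claim with $B=1$, $\ell=t=2$, and $Q$ as in the last paragraph of
Section~\ref{sec:par}.
\end{proof}

\begin{thm}[\bf $\CC$ and strategy-proofness]\label{thm:sp}
If $m\ge3$ and $n\ge6$, then $\satmin{\CnS}(r,n,B)\le1-cB/\sqrt n$.
\end{thm}

\begin{proof}
In the previous proof, $3\succ_R x$. Hence some step of the same path moves the
winner up in $R$, and that step violates $\SP_B$.
\end{proof}

Taking $\Pi=\{\piuni\}$ gives the following.

\begin{coro}[\bf Impartial Culture]
For each of the four conjunctions $X$, with $m$, $n$, and $B$ as in the
corresponding theorem, every rule $r$ satisfies
$\Pr_{P\sim\mathrm{IC}}(X(r,P,B)=0)\ge cB/\sqrt n$.
\end{coro}

\myparagraph{Remark on small electorates.}
The theorems of~\cite{Xia23} are $\Omega$-bounds, announced there for
sufficiently large $n$, so the results above imply them. Their formal
statements also mention the ranges $n\ge12$ for $\CnP$ and $n\in\mathbb N$ for
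$\CnM$ and $\CnS$. These ranges do not affect an asymptotic bound, and we do
not claim a violation at each individual size below our thresholds. For $\CnM$
and $\CnS$, such a claim is false at $n=1$. For $\CnP$, the theorem
of~\cite{BGP17} gives a violation with \emph{at most} 12 voters, which need not
occur with exactly $n$ voters. Indeed, for $m=4$ the same paper constructs a
rule that satisfies $\CC$ and $\Par_1$ for up to 11 voters. If voters keep
their names when others abstain, then ignoring voter 12 and applying that rule
satisfies both axioms at every 12-profile, because a Condorcet winner there has
margins at least $2$.

\section{Summary and Future Work}

The four semi-random impossibilities of the Condorcet criterion follow from
their worst-case versions by planting $\Theta(\sqrt n)$ voters. The reduction
needs two properties: a Condorcet winner with large margins survives the
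addition of a balanced profile, and a violation by a bloc contains a violation
by $B$ of its members. It would be interesting to obtain a constant that is
polynomial in $1/m$, and to find a similar reduction for the
Gibbard--Satterthwaite theorem without $\CC$. The obstacle in the second
problem is that freezing most of the votes may leave a constant rule.

\end{document}
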